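\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uE}{\underline{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dubrovin-type flows via three-point interpolation]{Dubrovin-type flows for the KdV hierarchy via three-point interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luki\'c and Young proved that a classical solution of the $n$-th KdV equation with $2n$ bounded derivatives, whose initial data are reflectionless with a spectrum of Craig type, is determined by two Lipschitz flows on the torus of Dirichlet data. We give a short, self-contained proof under the same hypotheses. It rests on a formula which expresses the diagonal Green's function at any point of spacetime through its values at three points at time zero. The formula carries the reflectionless property forward in time. It also makes the implicit function argument work on closed gaps, so that no non-pausing theorem is needed at the gap edges.
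\end{abstract}

\maketitle

\section{Introduction and Main Results}

The KdV equation
\[
\partial_t q=-\tfrac14\partial_x^3q+\tfrac32 q\,\partial_xq
\]
has been studied through the spectral theory of Schr\"odinger operators since the work of Gardner--Greene--Kruskal--Miura \cite{GGKM} and Lax \cite{Lax}. It is the case $n=1$ of a hierarchy of equations to which that method applies. We fix $n\ge1$ and study real solutions of the Cauchy problem
\begin{equation}\label{eq:kdv}
\partial_tq=2\partial_x\hat f_{n+1},\qquad q(x,0)=V(x),
\end{equation}
where $\hat f_0=1$ and, with primes denoting $x$-derivatives,
\begin{equation}\label{eq:rec}
\hat f_{\ell+1}=-\frac12\sum_{k=1}^\ell\hat f_k\hat f_{\ell+1-k}
+\frac12\sum_{k=0}^\ell\Big(q\hat f_k\hat f_{\ell-k}+\frac14\hat f_k'\hat f_{\ell-k}'-\frac12\hat f_k''\hat f_{\ell-k}\Big),\qquad \ell\ge0.
\end{equation}
Thus $\hat f_1=q/2$, and $\hat f_{\ell+1}$ is a polynomial in $q,\dots,\partial_x^{2\ell}q$. A \emph{classical solution} on $\R\times[0,T]$ is a pointwise solution which has one derivative in $t$ and $2n+1$ derivatives in $x$, with $\partial_x^{2n+1}q$ jointly continuous. The only restriction at spatial infinity will be
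\begin{equation}\label{eq:bdd}
q,\ \partial_x^{2n}q\in L^\infty(\R\times[0,T]).
\end{equation}
Our purpose is to give a simpler proof of the uniqueness theorem of Luki\'c--Young \cite{LY} for such solutions. We first set up the notation for its statement.

For bounded continuous $W:\R\to\R$, let $H_W=-\partial_x^2+W$ on $L^2(\R)$. The diagonal Green's function $G(x;z)$ is the value at $(x,x)$ of the integral kernel of $(H_W-z)^{-1}$. We write $W\in\cR(S)$ if $\sigma(H_W)=S$ and $H_W$ is \emph{reflectionless}, meaning that for each $x\in\R$,
\[
\Re G(x;\lambda+i0)=0\quad\text{for Lebesgue a.e. }\lambda\in S.
\]

\begin{prop}[{\cite[Proposition 1.1]{LY}}]\label{prop:refl}
If $V\in\cR(S)$ and $q$ is a classical solution of \eqref{eq:kdv} satisfying \eqref{eq:bdd}, then $q(\cdot,t)\in\cR(S)$ for every $t\in[0,T]$.
\end{prop}

Write $S=[\uE,\infty)\setminus\bigcup_{j\in J}(E_j^-,E_j^+)$, where $\uE=\min S$ and the union is over the gaps. Put $I_j=[E_j^-,E_j^+]$ and $\gamma_j=E_j^+-E_j^-$. For $W\in\cR(S)$, the function $G(x;\cdot)$ is strictly increasing on each gap. Following Craig \cite{Cr}, let $\mu_j(x)$ be the point of $I_j$ such that $G(x;z)$ has the sign of $z-\mu_j(x)$ for all $z\in(E_j^-,E_j^+)$. The angle $\varphi_j(x)\in\T=\R/2\pi\Z$ is defined by
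\begin{equation}\label{eq:angle}
\mu_j=\frac{E_j^-+E_j^+}2+\frac{\gamma_j}2\cos\varphi_j,\qquad
\sgn\sin\varphi_j=\partial_xG(x;z)\big|_{z=\mu_j}\quad\text{if }\mu_j\ne E_j^\pm.
\end{equation}
The last quantity is $\pm1$, by \eqref{eq:BG} below. The \emph{Dirichlet data} $\varphi=(\varphi_j)_{j\in J}$ form a point of the torus $\cD(S)=\T^J$. On this torus, define scalar fields $Q_1,\dots,Q_n$ and $R_0,\dots,R_n$ by
\[
Q_k=\uE^k+\sum_{j\in J}\big((E_j^-)^k+(E_j^+)^k-2\mu_j^k\big),\qquad
\exp\Big(\sum_{k=1}^n\frac{Q_k}{2k}\zeta^k\Big)=\sum_{m=0}^nR_m\zeta^m+O(\zeta^{n+1}),
\]
and vector fields $\Psi,\Xi$ by
\[
\Psi_j=2\sqrt{(\mu_j-\uE)\prod_{l\ne j}\frac{(E_l^--\mu_j)(E_l^+-\mu_j)}{(\mu_l-\mu_j)^2}},\qquad
\Xi_j=\Theta_j\Psi_j,\qquad \Theta_j=\sum_{\ell=0}^nR_{n-\ell}\,\mu_j^\ell.
\]

The hypotheses on $S$ involve the distances $\eta_{j,l}=\dist(I_j,I_l)$ and $\eta_{j,0}=E_j^--\uE$, through
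\begin{gather*}
p_j=1+\eta_{j,0}^n,\qquad w_j=(\gamma_jp_j)^{1/2},\qquad
s_j=\sum_{l\ne j}\frac{(\gamma_j\gamma_l)^{1/2}}{\eta_{j,l}},\\
C_j=(\eta_{j,0}+\gamma_j)^{1/2}\prod_{l\ne j}\Big(1+\frac{\gamma_l}{\eta_{j,l}}\Big)^{1/2}.
\end{gather*}
In this notation, the four Craig-type conditions of \cite{LY} read
\begin{equation}\label{eq:craig}
\sum_{j\in J}w_j<\infty,\qquad
\sup_{j\in J}C_jp_j^{3/2}s_j<\infty,\qquad
\sup_{j\in J}\frac{C_jp_j\gamma_j}{\eta_{j,0}}<\infty,\qquad
\sup_{j\in J}C_jp_jw_j<\infty.
\end{equation}
In particular, all $\eta_{j,0}$ and all $\eta_{j,l}$ with $l\neq j$ are positive. The torus carries the metric $\|\varphi-\tilde\varphi\|=\sup_jw_j\|\varphi_j-\tilde\varphi_j\|_\T$. A vector field $X$ is Lipschitz if $\sup_jw_j|X_j(\varphi)-X_j(\tilde\varphi)|\le L\|\varphi-\tilde\varphi\|$ for some constant $L$.

\begin{thm}[{\cite[Theorem 1.4]{LY}}]\label{thm:main}
Suppose that $S$ satisfies \eqref{eq:craig} and $V\in\cR(S)$. Let $q$ be a classical solution of \eqref{eq:kdv} on $\R\times[0,T]$ satisfying \eqref{eq:bdd}, and let $\varphi(x,t)$ be the Dirichlet data of $q(\cdot,t)$.
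\begin{enumerate}[(a)]
\item The vector fields $\Psi$ and $\Xi$ are Lipschitz, and $\varphi$ is the only solution of
\begin{equation}\label{eq:flows}
\partial_x\varphi=\Psi(\varphi),\qquad\partial_t\varphi=\Xi(\varphi)
\end{equation}
which takes the value $\varphi(0,0)$ at the origin.
\item At every point of $\R\times[0,T]$,
\begin{equation}\label{eq:trace}
q(x,t)=\uE+\sum_{j\in J}\big(E_j^-+E_j^+-2\mu_j(x,t)\big).
\end{equation}
\item Consequently, \eqref{eq:flows} and \eqref{eq:trace} determine $q$ from $V$.
\end{enumerate}
\end{thm}

The theorem extends work of Binder--Damanik--Goldstein--Luki\'c \cite{BDGL} on the case $n=1$. For $n=1$, Chapouto--Killip--Vi\c{s}an \cite{CKV} have since proved that bounded solutions are unique without any spectral hypothesis. Their theorem does not concern the higher equations, nor parts (a) and (b).

The delicate point in (a) is the passage of $\mu_j$ through a gap edge, where $G$ is singular. In \cite{LY}, the time equation is derived inside the gap and then extended to the edges by \cite[Lemmas 3.4 and 3.5]{BDGL}. The space equation is quoted from \cite{Cr,BDGL}. It depends on the non-pausing theorem \cite[Proposition 2.1]{BDGL}, which uses limits of Weyl solutions and Pr\"ufer variables to show that $\mu_j$ meets an edge only at a discrete set of points. Recent work on the NLS and mKdV equations \cite{FLLZ,LL} also proceeds through non-pausing.

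We replace this analysis by Lagrange interpolation of a binary quadratic form. Locally in $z$,
\[
G(x,t;z)=\sum_{i=1}^3a_i(x,t;z)\,G(x_i,0;z),
\]
where $G(x,t;z)$ corresponds to $q(\cdot,t)$, and the $a_i$ are holomorphic across the spectrum and real on it. Proposition~\ref{prop:refl} is then immediate, without reflection coefficients. The same formula shows that $G$, multiplied by an explicit square root, is $C^1$ in $(x,t,z)$ on each \emph{closed} gap. Both equations in \eqref{eq:flows} follow by implicit differentiation, at the edges as well as in the interior. Two further steps are shortened. The high-energy expansion of $G$, which \cite{LY} obtains from known $m$-function asymptotics, comes here from one operator inequality. The Lipschitz property is reduced to one estimate of a logarithmic derivative.

The other ingredients are known, and we prove them for completeness. Lemma~\ref{lem:U} follows Rybkin \cite{Ry} and \cite[Section 2]{LY}; see also Remling \cite{Re} for the invariance of reflection under transfer matrices. The product formula and the method of weighted Lipschitz estimates are due to Craig \cite{Cr}, and trace formulas are obtained by comparing two expansions, as in \cite{GHSZ,LY}. It is classical that products of solutions span a three-dimensional space, that $G$ obeys the quadratic identity \eqref{eq:BG}, and that the Weyl solutions can be recovered from $G$. Our function \eqref{eq:g} plays the role of the polynomial $\prod_j(z-\mu_j)$ of finite gap theory \cite{GH}. From spectral theory we quote only the textbook facts listed in the next section.

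\section{Evolution of the Weyl matrix and the three-point formula}

We use the following facts about $H_W$, for bounded continuous real $W$; see \cite[Chapters 3 and 9]{Te}. For $z\notin\sigma(H_W)$, the equation $-\psi''+W\psi=z\psi$ has nonzero solutions $\psi_\pm$ which are square integrable near $\pm\infty$. These Weyl solutions are unique up to scalars and linearly independent. Put $\nu_\pm=(\psi_\pm,\psi_\pm')^\top$ and normalize so that $\det(\nu_+,\nu_-)=1$. The resolvent then has the continuous kernel $\psi_-(\min(x,y))\psi_+(\max(x,y))$, so $G=\psi_+\psi_-$ is the upper left entry of the Weyl matrix
\[
M=\tfrac12\big(\nu_+\nu_-^\top+\nu_-\nu_+^\top\big).
\]
For fixed $x$, the resolvent set is the largest open set to which $M$ extends holomorphically from $\C\setminus\R$. The function $G(x;\cdot)$ is positive below the spectrum. It maps the upper half-plane $\C_+$ into itself, and therefore has finite nonzero boundary values almost everywhere.

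From now on, $q$ is a classical solution of \eqref{eq:kdv} satisfying \eqref{eq:bdd}, $S=\sigma(H_V)$, and subscripts $x,t,z$ denote partial derivatives. The derivatives $\partial_x^kq$ with $k\le 2n$ are jointly continuous. Indeed, $q$ differs from a $(2n+1)$-fold $x$-integral of $\partial_x^{2n+1}q$ by a polynomial in $x$ of degree at most $2n$, whose values, and hence coefficients, are continuous in $t$. They are also bounded, by \eqref{eq:bdd} and the Landau--Kolmogorov inequality.

Define
\[
B(h)=h_x^2-2hh_{xx}+4(q-z)h^2,\qquad F(x,t;z)=\sum_{\ell=0}^n\hat f_{n-\ell}\,z^\ell.
\]
Substituting $G=\psi_+\psi_-$ gives
\begin{equation}\label{eq:BG}
B(G)=(\psi_+\psi_-'-\psi_+'\psi_-)^2=1.
\end{equation}
For $\ell<n$, the recursion \eqref{eq:rec} says that the coefficient of $z^{2n-\ell}$ in $B(F)$ vanishes. For $\ell=n$, it says that this coefficient is $8\hat f_{n+1}$. Hence
\begin{equation}\label{eq:BF}
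B(F)=-4z^{2n+1}+8\hat f_{n+1}z^n+(\text{lower powers of }z),
\end{equation}
with all coefficients bounded on $\R\times[0,T]$. Now $\partial_xB(F)=4F\,\big(q_xF+2(q-z)F_x-\frac12F_{xxx}\big)$, and $F$ is monic of degree $n$ in $z$. Comparing leading terms with the $x$-derivative of \eqref{eq:BF}, we find
\[
q_xF+2(q-z)F_x-\tfrac12F_{xxx}=2\partial_x\hat f_{n+1}=q_t.
\]
This is the lower left entry of the zero curvature equation
\begin{equation}\label{eq:zc}
A_t=P_x+PA-AP,\qquad
A=\begin{pmatrix}0&1\\q-z&0\end{pmatrix},\quad
P=\begin{pmatrix}-\frac12F_x&F\\(q-z)F-\frac12F_{xx}&\frac12F_x\end{pmatrix},
\end{equation}
whose other three entries hold identically.

\begin{lem}\label{lem:U}
There is a $C^1$ function $U:\R\times[0,T]\times\C\to\mathrm{SL}(2,\C)$, entire in $z$ and real for real $z$, with $U_x=AU$, $U_t=PU$ and $U(0,0;z)=I$. Moreover, $\sigma(H_{q(\cdot,t)})=S$ for all $t$, and for $z\in\C\setminus S$,
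\begin{gather}
M(x,t;z)=U(x,t;z)\,M(0,0;z)\,U(x,t;z)^\top,\label{eq:M}\\
G_t=FG_x-F_xG.\label{eq:Gt}
\end{gather}
\end{lem}

\begin{proof}
Solve $U_x=AU$ along $t=0$, and then $U_t=PU$ for each fixed $x$. Since $P$, $P_x$ and $P_z$ are continuous, $U$ is $C^1$ and $\partial_tU_x=\partial_x(PU)$. By \eqref{eq:zc}, $Z=U_x-AU$ solves $Z_t=PZ$. It vanishes at $t=0$, hence everywhere. The remaining properties of $U$ hold because $A$ and $P$ are traceless and are real polynomials in $z$.

Fix $z\notin S$ and let $\nu_\pm(x,0)$ be the normalized Weyl vectors of $V$. They are square integrable near $\pm\infty$, because $\psi_\pm$ and $\psi_\pm''=(V-z)\psi_\pm$ are. Extend them by $\nu_\pm(x,t)=U(x,t;z)\nu_\pm(0,0)$. As $c=\sup_{x,t}\|P\|$ is finite, Gronwall's inequality gives $|\nu_\pm(x,t)|\le e^{ct}|\nu_\pm(x,0)|$. So $\nu_\pm(\cdot,t)$ are normalized Weyl vectors of $q(\cdot,t)$, provided that also $z\notin\sigma(H_{q(\cdot,t)})$.

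This proves \eqref{eq:M} for nonreal $z$. Since $U$ and $U^{-1}$ are entire, the two Weyl matrices in \eqref{eq:M} extend holomorphically to the same sets. Thus $\sigma(H_{q(\cdot,t)})=S$, and the proviso is automatic. Finally, $\partial_t\psi_\pm=F\partial_x\psi_\pm-\frac12F_x\psi_\pm$, which gives \eqref{eq:Gt} for $G=\psi_+\psi_-$.
\end{proof}

\begin{lem}[Three-point formula]\label{lem:three}
For every $\lambda\in\R$, there are an open disk $D\subset\C$ centered at $\lambda$, points $x_1,x_2,x_3\in\R$, and functions $a_1,a_2,a_3$ on $\R\times[0,T]\times D$ such that
\begin{equation}\label{eq:three}
G(x,t;z)=\sum_{i=1}^3a_i(x,t;z)\,G(x_i,0;z),\qquad z\in D\setminus S.
\end{equation}
Each $a_i$ is holomorphic in $z$ and real for real $z$, and both $a_i$ and $\partial_xa_i$ are $C^1$ in $(x,t,z)$.
\end{lem}

\begin{proof}
Let $u$ be the first row of $U$, so that the second row is $u_x$. Write $u\wedge v$ for the determinant with rows $u,v$. Since $u\wedge u_x=1$, the polar angle of $u(x,0;\lambda)\in\R^2$ is strictly increasing in $x$. We can therefore choose $x_1,x_2,x_3$ so that the vectors $u_i=u(x_i,0;z)$ are pairwise linearly independent at $z=\lambda$, and hence for $z$ in a disk $D$.

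By \eqref{eq:M}, $G(x,t;z)$ is the value of the quadratic form $v\mapsto vM(0,0;z)v^\top$ at $v=u(x,t;z)$. A quadratic form on $\C^2$ is determined by its values at three pairwise independent vectors. So \eqref{eq:three} holds with the Lagrange coefficients
\[
a_i=\prod_{k\ne i}\frac{u\wedge u_k}{u_i\wedge u_k}.
\]
Their stated properties follow from those of $u$ and $u_x$, the rows of $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refl}]
The spectrum is constant by Lemma~\ref{lem:U}. At almost every point of $D\cap S$, the three functions $G(x_i,0;\cdot)$ have purely imaginary boundary values, while the $a_i$ are real. By \eqref{eq:three}, $G(x,t;\cdot)$ has a purely imaginary boundary value there too. Countably many of the disks $D$ cover $S$.
\end{proof}

\section{High-energy asymptotics and trace formulas}

By \eqref{eq:BF}, a multiple of $F$ almost solves \eqref{eq:BG}. We show that this multiple is the exact diagonal Green's function of a nearby potential, and deduce the expansion of $G$.

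\begin{lem}\label{lem:asym}
As $z\to-\infty$ along the real axis,
\[
2\sqrt{-z}\,G(x,t;z)=\sum_{m=0}^n\hat f_m(x,t)\,z^{-m}+O(|z|^{-n-1}).
\]
\end{lem}

\begin{proof}
Fix $t$ and let $h=z^{-n}F/(2\sqrt{-z})$. Uniformly in $x$, we have $2\sqrt{-z}\,h\to1$ and, by \eqref{eq:BF}, $B(h)=1+O(|z|^{-n-1})$. For large negative $z$, put
\[
W=q+\frac{1-B(h)}{4h^2},\qquad \epsilon=\frac{\|W-q\|_\infty}{\uE-z}=O(|z|^{-n-1}).
\]
Since $H_q-z\ge\uE-z$,
\begin{equation}\label{eq:op}
(1-\epsilon)(H_q-z)\le H_W-z\le(1+\epsilon)(H_q-z).
\end{equation}
In particular, $z$ lies below $\sigma(H_W)$. The definition of $W$ says that $h_x^2-2hh_{xx}+4(W-z)h^2=1$, or equivalently that the functions
\[
\sqrt{h(x)}\,\exp\Big(\mp\int_0^x\frac{dy}{2h(y)}\Big)
\]
solve $-\psi''+W\psi=z\psi$. They decay exponentially at $\pm\infty$, their Wronskian is $1$, and their product is $h$. So $h$ is the diagonal Green's function of $H_W$ at $z$.

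Inversion reverses the inequalities \eqref{eq:op}, and a continuous kernel of a positive operator is nonnegative on the diagonal. Hence $(1-\epsilon)h\le G\le(1+\epsilon)h$, which proves the lemma.
\end{proof}

For the rest of the paper, we assume that $V\in\cR(S)$ and that \eqref{eq:craig} holds. The Dirichlet data $\varphi(x,t)$ are then defined, by Proposition~\ref{prop:refl}. Constants implicit in $\lesssim$ depend only on $S$ and $n$. The first condition in \eqref{eq:craig} gives
\begin{equation}\label{eq:mom}
\sum_{j\in J}\gamma_jp_j<\infty,\qquad\text{and}\qquad |\lambda|^k\lesssim p_j\quad\text{for }\lambda\in I_j,\ 0\le k\le n.
\end{equation}

\begin{lem}\label{lem:trace}
At every $(x,t)$, we have $\hat f_m=R_m(\varphi)$ for $0\le m\le n$, and
\begin{equation}\label{eq:prod}
G^2=\frac1{4(\uE-z)}\prod_{j\in J}\frac{(\mu_j-z)^2}{(E_j^--z)(E_j^+-z)},\qquad z\in\C\setminus S.
\end{equation}
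\end{lem}

\begin{proof}
Let $\xi$ equal $\frac12$ on each $(E_j^-,\mu_j)$, $-\frac12$ on each $(\mu_j,E_j^+)$, and $0$ elsewhere. By \eqref{eq:mom}, $(1+|\lambda|^n)\xi(\lambda)$ is integrable. On $\C_+$, the imaginary part of $\log(2\sqrt{\uE-z}\,G)$ is bounded and harmonic. By Proposition~\ref{prop:refl} and the definition of $\mu_j$, its boundary values are $\pi\xi$ almost everywhere. Poisson's formula gives
\[
\log\big(2\sqrt{\uE-z}\,G\big)=\int_{\uE}^\infty\frac{\xi(\lambda)}{\lambda-z}\,d\lambda,\qquad z\in\C_+\cup(-\infty,\uE),
\]
up to an additive constant, and Lemma~\ref{lem:asym} shows that the constant is zero. Integrating over each gap, exponentiating and continuing analytically, we obtain \eqref{eq:prod}.

Next, use the identities
\[
\frac1{\lambda-z}=-\sum_{k=1}^n\frac{\lambda^{k-1}}{z^k}+\frac{\lambda^n}{z^n(\lambda-z)},\qquad
-\int\lambda^{k-1}\xi(\lambda)\,d\lambda=\frac{Q_k-\uE^k}{2k},
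\]
together with $-\frac12\log(1-\uE/z)=\sum_{k\ge1}\uE^k/(2kz^k)$. They give
\[
\log\big(2\sqrt{-z}\,G\big)=\sum_{k=1}^n\frac{Q_k}{2kz^k}+O(|z|^{-n-1}),\qquad z\to-\infty.
\]
Exponentiating and comparing with Lemma~\ref{lem:asym} yields $\hat f_m=R_m(\varphi)$.
\end{proof}

\section{Evolution of Dirichlet data on closed gaps}

For $z\in I_j$, and for $\mu\in I_l$ with $l\ne j$, define
\begin{gather*}
r_j(z)=\sqrt{(z-E_j^-)(E_j^+-z)},\qquad
b_l(z,\mu)=\frac12\log\frac{(E_l^--z)(E_l^+-z)}{(\mu-z)^2},\\
\Phi_j(z,\varphi)=2\sqrt{z-\uE}\,\exp\sum_{l\ne j}b_l(z,\mu_l).
\end{gather*}
Then $\Psi_j(\varphi)=\Phi_j(\mu_j,\varphi)$ and $r_j(\mu_j)=\frac12\gamma_j|\sin\varphi_j|$. The following bounds will serve both to derive the flows and to prove that they are Lipschitz.

\begin{lem}\label{lem:b}
For $l\ne j$, on $I_j\times I_l$,
\begin{gather*}
|b_l|\le\frac12\log\Big(1+\frac{\gamma_l}{\eta_{j,l}}\Big),\qquad
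|\partial_\mu b_l|\le\frac1{\eta_{j,l}},\qquad
|\partial_zb_l|\le\frac{\gamma_l}{\eta_{j,l}^2},\qquad
r_j|\partial_zb_l|\le\frac{(\gamma_j\gamma_l)^{1/2}}{\eta_{j,l}}.
\end{gather*}
Consequently, $0<\Phi_j\le2C_j$, and $\Phi_j(\cdot,\varphi)\in C^1(I_j)$ for every $\varphi\in\cD(S)$.
\end{lem}

\begin{proof}
Let $\delta=\dist(z,I_l)\ge\eta_{j,l}$. The two numbers $E_l^\pm-z$ have the same sign and have moduli $\delta$ and $\delta+\gamma_l$ in some order, and $\mu-z$ lies between them. This gives the first two bounds, and also
\[
|\partial_zb_l|=\Big|\frac1{\mu-z}-\frac1{2(E_l^--z)}-\frac1{2(E_l^+-z)}\Big|
\le\frac1\delta-\frac1{\delta+\gamma_l}=\frac{\gamma_l}{\delta(\delta+\gamma_l)},
\]
which implies the third. One endpoint of $I_j$ lies between $z$ and $I_l$, so $r_j(z)^2\le\gamma_j\delta$. Together with $\delta+\gamma_l\ge(\delta\gamma_l)^{1/2}$, this gives the fourth. The assertions about $\Phi_j$ follow because $C_j<\infty$, $\eta_{j,0}>0$, and $\sum_{l\ne j}\gamma_l/\eta_{j,l}^2\le s_j^2/\gamma_j<\infty$.
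\end{proof}

\begin{prop}\label{prop:flow}
Each $\varphi_j$ is $C^1$ on $\R\times[0,T]$, and $\partial_x\varphi_j=\Psi_j(\varphi)$ and $\partial_t\varphi_j=\Xi_j(\varphi)$ at every point.
\end{prop}

\begin{proof}
On the set $K=\R\times[0,T]\times I_j$, consider
\begin{equation}\label{eq:g}
g(x,t;z)=\frac{z-\mu_j(x,t)}{\Phi_j(z,\varphi(x,t))}.
\end{equation}
For fixed $(x,t)$, it is $C^1$ in $z$ by Lemma~\ref{lem:b}. On the open gap, $g=r_jG$, because the two sides have the same sign and, by \eqref{eq:prod}, the same square. Multiply \eqref{eq:three} by $r_j$ and use continuity in $z$ to get
\[
g(x,t;z)=\sum_{i=1}^3a_i(x,t;z)\,g(x_i,0;z),\qquad z\in D\cap I_j.
\]
On the right, only the $a_i$ depend on $(x,t)$, and $D$ may be centered at any point of $I_j$, including an edge. Hence $g$ and $g_x$ are $C^1$ on all of $K$, with one-sided derivatives on the boundary. From \eqref{eq:BG} and \eqref{eq:Gt} we obtain, on the open gap and then by continuity on $K$,
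\begin{gather}
g_x^2-2gg_{xx}+4(q-z)g^2=(z-E_j^-)(E_j^+-z),\label{eq:Bg}\\
g_t-Fg_x=-F_xg,\qquad g_{xt}-Fg_{xx}=-F_{xx}g.\label{eq:gt}
\end{gather}
The second identity in \eqref{eq:gt} is the $x$-derivative of the first.

\emph{Regularity.} The point $\mu_j(x,t)$ is the only zero of $g(x,t;\cdot)$ in the compact interval $I_j$, so it is continuous in $(x,t)$. At this zero, $g_z=1/\Psi_j\ne0$. Taylor's formula on the convex set $K$ gives
\[
0=g_x\Delta x+g_t\Delta t+g_z\Delta\mu_j+o(|\Delta x|+|\Delta t|+|\Delta\mu_j|).
\]
Therefore $\mu_j$ is $C^1$, and
\begin{equation}\label{eq:dmu}
\partial_x\mu_j=-\Psi_j\,g_x(x,t;\mu_j),\qquad\partial_t\mu_j=-\Psi_j\,g_t(x,t;\mu_j).
\end{equation}
At $z=\mu_j$, \eqref{eq:Bg} says that $|g_x|=r_j(\mu_j)$. With the sign convention in \eqref{eq:angle}, this becomes
\begin{equation}\label{eq:sin}
g_x(x,t;\mu_j)=\tfrac12\gamma_j\sin\varphi_j.
\end{equation}
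Thus both $\cos\varphi_j$ and $\sin\varphi_j$ are $C^1$, and so is $\varphi_j$.

\emph{The space equation.} By \eqref{eq:angle}, \eqref{eq:dmu} and \eqref{eq:sin}, $(\partial_x\varphi_j-\Psi_j)\sin\varphi_j=0$. It remains to consider a point where $\sin\varphi_j=0$. There $\partial_x\mu_j=0$, so differentiating \eqref{eq:sin} gives
\[
g_{xx}(x,t;\mu_j)=\tfrac12\gamma_j\cos\varphi_j\,\partial_x\varphi_j.
\]
Also, both $g$ and $g_x$ are $O(|z-\mu_j|)$ at such a point. Dividing \eqref{eq:Bg} by $z-\mu_j$ and letting $z\to\mu_j$ gives
\[
-\frac2{\Psi_j}\,g_{xx}(x,t;\mu_j)=E_j^-+E_j^+-2\mu_j=-\gamma_j\cos\varphi_j.
\]
Since $\cos\varphi_j=\pm1$, we again get $\partial_x\varphi_j=\Psi_j$.

\emph{The time equation.} Fix a point $(x,t)$, let $c=F(x,t;\mu_j(x,t))$, and consider the directional derivative $Y=\partial_t-c\,\partial_x$ at that point. By \eqref{eq:gt}, $Yg=Yg_x=0$ at $z=\mu_j$. Then \eqref{eq:dmu} gives $Y\mu_j=0$, that is, $Y\cos\varphi_j=0$. The chain rule in \eqref{eq:sin} now gives $Y\sin\varphi_j=0$. Hence $\partial_t\varphi_j=c\,\partial_x\varphi_j=c\,\Psi_j$. Finally, $c=\Theta_j(\varphi)$ by Lemma~\ref{lem:trace}.
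\end{proof}

In the next proof we keep the factor $|d\mu_j/d\varphi_j|=r_j(\mu_j)$, which is bounded by $\gamma_j/2$ in \cite[Lemma 4.3]{LY}. This leads directly to the sum $s_j$ that appears in \eqref{eq:craig}, rather than to the sum of the squares of its terms.

\begin{lem}\label{lem:lip}
The vector fields $\Psi$ and $\Xi$ are Lipschitz on $\cD(S)$.
\end{lem}

\begin{proof}
Join two points at distance $d$ by moving each coordinate along a shortest arc, at constant speed, in unit time. Dots denote derivatives along this path. The bounds below show that all differentiated series converge uniformly. We have $w_l|\dot\varphi_l|\le d$, so
\begin{equation}\label{eq:speed}
w_l|\dot\mu_l|\le r_l(\mu_l)\,d\le\gamma_ld,\qquad|\dot\mu_l|\le\frac{w_l}{p_l}\,d\le\gamma_l^{1/2}d.
\end{equation}
By \eqref{eq:mom} and \eqref{eq:speed}, for $1\le k\le n$,
\[
|Q_k|\lesssim1+\sum_lp_l\gamma_l\lesssim1,\qquad|\dot Q_k|\lesssim\sum_lp_l|\dot\mu_l|\le d\sum_lw_l\lesssim d.
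\]
The $R_m$ are polynomials in the $Q_k$, so also $|R_m|\lesssim1$ and $|\dot R_m|\lesssim d$. It follows that $|\Theta_j|\lesssim p_j$ and $|\dot\Theta_j|\lesssim p_jd$. Next,
\[
\frac{\dot\Psi_j}{\Psi_j}=\frac{\dot\mu_j}{2(\mu_j-\uE)}+\sum_{l\ne j}\dot\mu_j\,\partial_zb_l(\mu_j,\mu_l)+\sum_{l\ne j}\dot\mu_l\,\partial_\mu b_l(\mu_j,\mu_l).
\]
By \eqref{eq:speed} and Lemma~\ref{lem:b}, the three terms, multiplied by $w_j$, have moduli at most $d\gamma_j/\eta_{j,0}$, $ds_j$ and $dp_j^{1/2}s_j$, respectively. Since $\Psi_j\le2C_j$ and $p_j\ge1$, we conclude that
\[
w_j\big(|\dot\Psi_j|+|\dot\Xi_j|\big)\lesssim C_jp_j\Big(w_j+\frac{\gamma_j}{\eta_{j,0}}+p_j^{1/2}s_j\Big)d\lesssim d,
\]
where the last step is \eqref{eq:craig}. Integrating along the path proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:flow} gives \eqref{eq:flows}, and Lemma~\ref{lem:lip} gives a common Lipschitz constant $L>0$ for $\Psi$ and $\Xi$. Suppose that two curves solve the same one of these equations, coordinate by coordinate, and agree at some value of the parameter. Let $d$ be the supremum of their distance over parameters within $1/(2L)$ of that value. It is finite, because $\cD(S)$ has finite diameter. The mean value theorem, applied to each coordinate, gives $d\le d/2$. So $d=0$, and by iteration the curves coincide. Applying this first in $x$ at $t=0$, and then in $t$ for each $x$, proves (a).

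Part (b) is the case $m=1$ of Lemma~\ref{lem:trace}, since $\hat f_1=q/2$ and $R_1=Q_1/2$. Part (c) follows from (a) and (b), because $\varphi(0,0)$ depends only on $V$.
\end{proof}

\end{document}
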